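# Two-loop QCD corrections to $A^0H^0$ production through $b\bar b$ annihilation from a dispersion relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross section for $b\bar b\to A^0H^0$ in the minimal supersymmetric standard model is known at next-to-leading order, while two-loop QCD results exist for pairs of identical Higgs bosons. We show that the second process determines the first. At every order of planar QCD, and for arbitrary Higgs masses, the amplitude for one CP-odd and one CP-even boson is a single convergent integral of the amplitude for two CP-even bosons. Applied to the published two-loop amplitude, this gives the two-loop $A^0H^0$ amplitude at leading color, up to terms quadratic in the small $A^0$–$H^0$ mass splitting. We then obtain the next-to-next-to-leading order cross section through next-to-leading power at partonic threshold. A finite $1/N_c^2$-suppressed two-loop term and the flavor-singlet diagrams are not determined. The results are analytic, and no numerical evaluation is presented.

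## I. Introduction

The minimal supersymmetric standard model (MSSM) breaks the electroweak symmetry with two Higgs doublets. Its neutral spectrum consists of the CP-even bosons $h^0$ and $H^0$ and the CP-odd boson $A^0$. When $h^0$ resembles the observed 125 GeV particle, $H^0$ and $A^0$ are almost degenerate, and their couplings to bottom quarks grow with $\tan\beta$.

At the Large Hadron Collider, neutral Higgs pairs arise from gluon fusion, from light-quark annihilation into a virtual $Z$ boson [1], and from $b\bar b$ annihilation [2]. Jin, Li, Li, Liu and Oakes [3] computed the next-to-leading order (NLO) QCD and SUSY-QCD corrections to the last mechanism. They found that it can dominate $A^0H^0$ production at large $\tan\beta$, with a residual scale dependence of about $\pm13\%$ for a negative higgsino mass parameter. Further NLO studies are given in Refs. [4,5].

Ajjath et al. [6] reached next-to-next-to-leading order (NNLO) for two identical scalars. They calculated the two-loop amplitude and treated the $t$- and $u$-channel diagrams in the soft-virtual approximation. Their amplitude does not carry over to $A^0H^0$ by a change of couplings: identical bosons involve the *difference* of the two orderings along the quark line, whereas $A^0H^0$ involves the *sum*. To our knowledge, the $t$- and $u$-channel contribution to $A^0H^0$ has remained at NLO.

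In this paper we recover the sum from the difference. The idea behind the relation is exchange degeneracy, familiar from Regge theory and large-$N_c$ QCD [7]. To use it in perturbation theory we need analyticity in $t$ at physical $s$ and time-like Higgs momenta, which we prove. Related properties of planar graphs were established by Mizera [8], and the electrical-network language was applied to them in Ref. [9]. We take the Regge power counting from Refs. [10,11] and the treatment of real radiation from Ref. [12].

Section II gives the leading order amplitudes. Section III derives the dispersion relation, the two-loop amplitude and the NNLO cross section. Section IV collects the results and their limitations. The couplings and the one-loop calculation are in Appendices A and B.

## II. Leading order pair production of neutral Higgs bosons

We consider $b(p_a)\bar b(p_b)\to H_i(p_1)H_j(p_2)$ with $H_{1,2,3}=H^0,h^0,A^0$, and define

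$$
s=(p_a+p_b)^2,\quad t=(p_a-p_1)^2,\quad u=(p_a-p_2)^2,\quad G=tu-m_i^2m_j^2 .
\tag{2.1}
$$

The bottom quark is massless apart from its $\overline{\rm MS}$ Yukawa couplings $y_i$. We use $d=4-2\epsilon$ dimensions and an anticommuting $\gamma_5$. The amplitude has the form

$$
M_{ij}=\bar v(p_b)\big[X_LP_L+X_RP_R+\not{p}_1(V_LP_L+V_RP_R)\big]u(p_a).
\tag{2.2}
$$

The coefficients $X_{L,R}$ come from $s$-channel scalar exchange. Their interference with $V_{L,R}$ contains an odd number of bottom Yukawa vertices, so some Dirac trace vanishes, at any order and with any real emission [6]. The $X$ part is thus the production of one off-shell scalar, which is known through N$^3$LO [13]. We need only study the $V$ part.

At tree level [3],

$$
V_L=\frac{y_iy_j^*}{t}-\frac{y_i^*y_j}{u}+iZ_L,\qquad
V_R=\frac{y_i^*y_j}{t}-\frac{y_iy_j^*}{u}+iZ_R,
\tag{2.3}
$$

where $Z_{L,R}$ describe $Z$ exchange. For bosons of equal CP parity $y_iy_j^*$ is real, and $1/t-1/u$ appears. For opposite parity it is imaginary, and $1/t+1/u$ appears. The spin- and color-averaged cross section is

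$$
\hat\sigma^V_{ij}=\frac{1}{1+\delta_{ij}}\,\frac{1}{192\pi s^2}\int_{G>0} dt\;G\,\big(|V_L|^2+|V_R|^2\big).
\tag{2.4}
$$

It is convenient to write

$$
t=\nu-\nu_0,\qquad u=-\nu-\nu_0,\qquad \nu_0=\tfrac12(s-m_i^2-m_j^2)>0 .
\tag{2.5}
$$

In the center-of-mass frame $\nu=\sqrt s\,|\vec p_1|\cos\theta$, and the physical region lies inside $|\nu|<\nu_0$.

## III. Next-to-next-to-leading order calculations

### A. Structure of the virtual corrections

We work in massless five-flavor QCD and expand in $a=\alpha_s/4\pi$. A closed quark loop with one Yukawa vertex vanishes. Diagrams in which both Higgs bosons, or the $Z$, attach to a closed loop start at two loops. We call them singlet and leave them aside.

In the remaining Yukawa diagrams both bosons attach to the open quark line. Take those in which $H_i$ is nearer to the incoming quark, and move the chiral projectors to the right. What is left is a string with an odd number of Dirac matrices. After loop integration it reduces to $\not{p}_1$, since $\not{p}_a$ and $\not{p}_b$ annihilate the spinors. These diagrams therefore replace $1/t$ in Eq. (2.3) by a single function $f(s,t,m_i^2,m_j^2)$, independent of chirality and CP parity.

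Charge conjugation reverses the quark line and leaves $t=(p_b-p_2)^2$ unchanged. Hence

$$
f(s,t,m_i^2,m_j^2)=f(s,t,m_j^2,m_i^2),
\tag{3.1}
$$

and the opposite ordering replaces $1/u$ by $f(s,u,m_i^2,m_j^2)$.

The $Z$ diagram is multiplied by the non-singlet quark form factor $F(s)$, whose two-loop value is known [14]. The infrared poles of any amplitude for $q\bar q\to$ colorless particles form a common factor that depends only on $s$ [15]. After ultraviolet renormalization the quantities

$$
R(t)=\frac{f}{F},\qquad R^\pm(\nu)=R(t)\pm R(u)=\sum_{n\ge0} a^nR_n^\pm
\tag{3.2}
$$

are therefore finite at $\epsilon=0$. We obtain $V_{L,R}/F$ from Eq. (2.3) by the substitution $1/t\pm1/u\to R^\pm$.

In the limit $N_c\to\infty$ at fixed $n_f/N_c$, only planar graphs with the open quark line on the boundary contribute [16]. Their external legs have the cyclic order $p_a,p_1,p_2,p_b$. In Sects. III B–D, $f$ and $R$ denote this planar part, at any fixed order.

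### B. Analyticity at fixed $s$

We first show that, for positive $s$, $m_i^2$ and $m_j^2$, the function $f$ is holomorphic in the $t$ plane cut along $[0,\infty)$.

Assign dual coordinates $x_0,\dots,x_3$ to the four outer faces of a planar graph, with

$$
p_a=x_1-x_0,\quad p_1=x_1-x_2,\quad p_2=x_2-x_3,\quad p_b=x_0-x_3 .
$$

Each inner face carries a loop variable. A propagator $e$ between faces $v$ and $v'$ has momentum $v-v'$. We give it a Schwinger parameter $\alpha_e$ and a power $n_e$, which is set to one at the end.

Regard $\alpha_e$ as a conductance between $v$ and $v'$, and let $\mathcal L$ be the Laplacian of this network. We use the following objects:

- $\mathcal L_0$ is the restriction of $\mathcal L$ to the inner faces, and $U=\det\mathcal L_0$.
- $\lambda_k(v)\in[0,1]$ is the function that is harmonic on the inner faces and equals $\delta_{kl}$ at $x_l$.
- $-A_{kl}\le0$, for $k\neq l$, are the entries of the Schur complement of $\mathcal L_0$ in $\mathcal L$.

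The exponent $\sum_e\alpha_e(v-v')^2$ is stationary at $v=\sum_k\lambda_k(v)x_k$, where it equals $\sum_{k<l}A_{kl}(x_k-x_l)^2$. Since $p_a^2=p_b^2=0$, the graph contributes

$$
I(t)=\int\prod_e d\alpha_e\,\alpha_e^{n_e-1}\;U^{-d/2}\,N\,
e^{A_{13}s+A_{12}m_i^2+A_{23}m_j^2+A_{02}t}.
\tag{3.3}
$$

The numerator $N$ is a polynomial in the invariants, the $\lambda_k(v)$ and the entries of $\mathcal L_0^{-1}$.

Integration over the common scale of the $\alpha_e$ turns the exponential into a power of its exponent. Thus $I$ is holomorphic whenever $-s,-m_i^2,-m_j^2,-t$ lie in one open half-plane bounded by a line through the origin. For physical $s$ and masses this covers ${\rm Im}\,t>0$, but not ${\rm Im}\,t<0$.

To reach the lower half-plane we use the change of variables known in probability theory as Doob's transform. For $\xi>0$ put

$$
\chi(v)=1+(\xi-1)\lambda_0(v),\qquad \alpha_e'=\chi(v)\chi(v')\,\alpha_e .
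\tag{3.4}
$$

Because $\chi$ is harmonic, every function $\phi$ satisfies, at each inner face,

$$
(\mathcal L'\phi)(v)=\chi(v)\sum_{v'}\alpha_{vv'}\chi(v')\,[\phi(v)-\phi(v')]=\chi(v)\,[\mathcal L(\chi\phi)](v).
\tag{3.5}
$$

In particular $1/\chi$ is harmonic for $\alpha'$. The map with parameter $1/\xi$ therefore inverts Eq. (3.4), which is a bijection of the integration region. Equations (3.4) and (3.5) also give

$$
\mathcal L_0'=\chi\mathcal L_0\chi,\qquad
\lambda_k'=\chi(x_k)\,\frac{\lambda_k}{\chi},\qquad
A_{kl}'=\chi(x_k)\chi(x_l)A_{kl}.
\tag{3.6}
$$

Now $\chi(x_0)=\xi$, while $\chi=1$ on the other outer faces. The only change in the exponent of Eq. (3.3) is thus $t\to\xi t$. Setting $t=t_0/\xi$, we find

$$
I(t_0/\xi)=\int\prod_e d\alpha_e\,\alpha_e^{n_e-1}\;U^{-d/2}\,N_\xi\,
e^{A_{13}s+A_{12}m_i^2+A_{23}m_j^2+A_{02}t_0},
\tag{3.7}
$$

with

$$
N_\xi=N'\,\det\Big(\frac{\partial\ln\alpha'}{\partial\ln\alpha}\Big)\prod_e[\chi(v)\chi(v')]^{n_e}\prod_{v\ {\rm inner}}\chi(v)^{-d}.
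\tag{3.8}
$$

Here $N'$ is the numerator evaluated at $\alpha'$ and $t_0/\xi$. All dependence on $\xi$ now sits in $N_\xi$, whose only possible singularities are at $\xi=0$ and $\chi(v)=0$. But $\chi(v)$ lies on the segment joining $1$ to $\xi$. It cannot vanish, or cross the negative axis, for $|\arg\xi|<\pi$.

The divergences do not spoil this argument. We make the substitution term by term in $N$, with the $n_e$ in the domain of absolute convergence. We then decompose the integral into sectors in which $U$ and $U(A_{13}+A_{12}+A_{23}+A_{02})$ are monomials times positive functions [17]. By the matrix-forest theorem, $U\lambda_k(v)$ is a partial sum of the monomials of $U$. Hence the $\lambda_k$ and their derivatives with respect to $\ln\alpha_e$ are smooth on each closed sector.

Each sector integrand is then a monomial times a smooth function that is holomorphic in $\xi$. The continuation to $n_e=1$ and the expansion in $\epsilon$ involve only derivatives and convergent integrals of this function. Every Laurent coefficient of Eq. (3.7) is therefore holomorphic for $|\arg\xi|<\pi$.

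Finally, take the physical phases $\arg(-s)=\arg(-m_{i,j}^2)=-\pi$, and $\arg(-t_0)=-\delta$ with small $\delta>0$. These four numbers lie in one open half-plane. Equation (3.7) continues $I$ to $-\pi-\delta<\arg(-t)<\pi-\delta$, and $\delta$ is arbitrary. This proves the assertion.

The same formula shows that $f$ is holomorphic in $s$ and the masses near their physical values. Counterterms and the division by $F(s)$ multiply lower orders by functions independent of $t$, so $R$ has the same properties.

### C. Behavior at large $t$

A $t$-independent term in $R$ would cancel in $R^-$ but not in $R^+$, so we must exclude it.

Feynman integrals have a regular singular point at $t=\infty$ [18]. For large $|t|$, $f$ therefore has a convergent expansion in powers and logarithms, with the same leading power in all directions. By dimensional analysis we may reverse the signs of all invariants. The limit then becomes the Regge limit of quark scattering off a space-like scalar, with squared energy $t$ and momentum transfer $s$.

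We use the following power counting, which holds at every fixed order up to logarithms [10,11]. The part of a forward amplitude that grows like $t$ is generated by Glauber gluon exchange, which keeps each quark line within its own collinear sector. Every quark line that passes between the two sectors costs a factor $|t|^{-1/2}$. Hard-scattering contributions are suppressed by $1/|t|$.

In a non-singlet diagram the open line must travel from the quark sector to the Higgs vertices and back. The amplitude is therefore $O(\ln^k|t|)$ for some $k$, as in the classic analysis of quark–antiquark exchange [19]. Since $|\bar v\not{p}_1u|\sim|G|^{1/2}\sim|t|$, we have

$$
R(t)=O\big(|t|^{-1}\ln^k|t|\big).
\tag{3.9}
$$

Any negative power would suffice below. Appendix B confirms Eq. (3.9), and the analyticity of Sect. III B, at one loop.

### D. The dispersion relation

Write $\varphi(\nu)=R(t)$, so that $R^\pm(\nu)=\varphi(\nu)\pm\varphi(-\nu)$. We have shown that $\varphi$ is holomorphic off $[\nu_0,\infty)$ and vanishes at infinity. For $0<\nu<\nu_0$,

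$$
\frac{1}{2\pi i}\int_{-i\infty}^{i\infty}\frac{d\nu'}{\nu'-\nu}\,R^-(\nu')=\varphi(-\nu).
\tag{3.10}
$$

To see this, close the contour to the left for the term $\varphi(\nu')$, which gives zero. Close it to the right for the term $-\varphi(-\nu')$, which picks up the pole. The arcs vanish by Eq. (3.9).

Now use $R^+=R^-+2\varphi(-\nu)$, set $\nu'=i\eta$, and recall that $R^-$ is odd. With $\int_0^\infty d\eta\,\nu/(\nu^2+\eta^2)=\pi/2$, we arrive at

$$
\boxed{\;R^+(\nu)=\frac2\pi\int_0^\infty d\eta\;\frac{\nu R^-(\nu)-i\eta R^-(i\eta)}{\nu^2+\eta^2}\;}
\tag{3.11}
$$

Both sides are even and continuous in $\nu$, so this holds throughout the physical region. It is valid at every planar order and for arbitrary $m_i,m_j>0$.

The integrand is regular and falls like $\eta^{-2}\ln^k\eta$. The function $R^-(i\eta)$ is the continuation of the physical amplitude along a straight line from $\cos\theta=0$. This line meets no cut, and $G=\nu_0^2+\eta^2-m_i^2m_j^2$ stays positive on it above threshold.

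At tree level $R_0^-=2\nu/(\nu^2-\nu_0^2)$. The integrand is then $2\nu_0^2/[(\nu^2-\nu_0^2)(\eta^2+\nu_0^2)]$, and Eq. (3.11) returns $2\nu_0/(\nu^2-\nu_0^2)=1/t+1/u$, as it should.

### E. The two-loop $A^0H^0$ amplitude

At one loop the only color factor is $C_F$, and $R_1^\pm$ is given in closed form by Eq. (B5). At two loops we decompose

$$
R_2^\pm=C_F^2\,r_1^\pm+C_FT_Fn_f\,r_2^\pm+C_F\Big(C_F-\frac{C_A}{2}\Big)r_3^\pm .
\tag{3.12}
$$

The last color factor is suppressed by $1/N_c^2$. The coefficients $r_1^\pm$ and $r_2^\pm$ are those of the planar limit, so each obeys Eq. (3.11).

For equal masses, Ref. [6] gives the coefficient $\mathcal C_2$ of $\bar v\not{p}_1u$ through two loops. Its finite remainder $\mathcal C_2^{\rm fin}$ is defined in Eq. (3.12) of that paper and supplied there in terms of polylogarithms. The subtraction is a multiplication by a function of $s$. Let $F^{\rm fin}$ be the form factor with the same subtraction, and remove from $\mathcal C_2^{\rm fin}$ the singlet term, which has the separate color factor $C_Fn_bT_F$. Then

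$$
R^-=\Big(\frac1t-\frac1u\Big)\frac{\mathcal C_2^{\rm fin}}{\mathcal C_2^{(0)}\,F^{\rm fin}} .
\tag{3.13}
$$

This fixes $r_{1,2}^-$, and the new coefficients are

$$
r_k^+(\nu)=\frac2\pi\int_0^\infty d\eta\;\frac{\nu\,r_k^-(\nu)-i\eta\,r_k^-(i\eta)}{\nu^2+\eta^2},\qquad k=1,2 .
\tag{3.14}
$$

It remains to account for the mass splitting. Define

$$
\bar m^2=\tfrac12(m_{A^0}^2+m_{H^0}^2),\qquad \kappa=\frac{m_{H^0}^2-m_{A^0}^2}{m_{H^0}^2+m_{A^0}^2}.
$$

At fixed $s$, $t$ and $u$, the value of $\bar m$ is fixed. The planar amplitude is holomorphic in $\kappa$ by Sect. III B, and even in $\kappa$ by Eq. (3.1). Evaluating Eq. (3.14) at the common mass $\bar m$ therefore makes an error $O(\kappa^2)$ in the two-loop coefficient. The benchmark of Ref. [3] has $m_{A^0}=250$ GeV and $m_{H^0}=250.3$ GeV, which gives $\kappa^2\simeq1.4\times10^{-6}$.

The argument does not extend to $r_3^+$. That coefficient includes graphs in which one gluon joins the incoming quark to the line next to the $H_j$ vertex, and another joins the incoming antiquark to the line next to the $H_i$ vertex. Such graphs give $f$ a three-quark cut in the $u$ channel.

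### F. Real emission and mass factorization

Let $M$ be the invariant mass of the pair, $\sqrt S$ the collider energy and $\tau=M^2/S$. With the parton luminosities $L_{\alpha\beta}(x)=\int_x^1(dx'/x')\,G_{\alpha/p}(x')G_{\beta/p}(x/x')$, we write

$$
\frac{d\sigma^V}{dM^2}=\frac1S\sum_{\alpha,\beta}\int_\tau^1\frac{dz}{z}\,L_{\alpha\beta}(\tau/z)\sum_n a^n\omega^{(n)}_{\alpha\beta}(z).
\tag{3.15}
$$

We use the factorization theorem of Lustermans, Michel and Tackmann, Eq. (18) of Ref. [12]. For any color-singlet final state, write $z=z_az_b$ in terms of the two partonic momentum fractions. At leading power in either $1-z_a$ or $1-z_b$, the cross section is the virtual hard function times process-independent functions. This expression contains all terms of leading and next-to-leading power in $1-z$.

The $gg$ hard function starts at $O(a^2)$. At NNLO it enters only as the gluon-fusion cross section, which is counted separately. In the $b\bar b$, $bg$ and $\bar bg$ channels, the process therefore differs from Drell–Yan production only through the ratio of hard functions. By Eq. (3.2), that ratio is accounted for by

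$$
\Sigma(M^2)=\sum_na^n\Sigma_n ,
$$

defined as Eq. (2.4) at $s=M^2$ with $1/t\pm1/u$ replaced by $R^\pm$.

For $A^0H^0$ put $y_3y_1^*=iw$ and $\zeta=Z_L-Z_R$. Then $V_L/F=i(wR^++Z_L)$ and $V_R/F=i(-wR^++Z_R)$, which gives

$$
\begin{aligned}
\Sigma_0&=\frac{1}{192\pi s^2}\int dt\,G\,\big[2w^2(R_0^+)^2+2w\zeta R_0^++Z_L^2+Z_R^2\big],\\
\Sigma_1&=\frac{1}{96\pi s^2}\int dt\,G\;w\,(2wR_0^++\zeta)\,{\rm Re}\,R_1^+,\\
\Sigma_2&=\frac{1}{96\pi s^2}\int dt\,G\,\big[w\,(2wR_0^++\zeta)\,{\rm Re}\,R_2^++w^2|R_1^+|^2\big].
\end{aligned}
\tag{3.16}
$$

Let $\Delta^{(n)}_{\alpha\beta}$ be the $\overline{\rm MS}$ Drell–Yan coefficient functions [20], normalized to $\Delta^{(0)}_{b\bar b}=\delta(1-z)$ and $\Delta^{(0)}_{bg}=0$. The NNLO term in these channels is

$$
\omega^{(2)}_{\alpha\beta}(z)=\Sigma_0\Delta^{(2)}_{\alpha\beta}+\Sigma_1\Delta^{(1)}_{\alpha\beta}+\Sigma_2\Delta^{(0)}_{\alpha\beta}+O\big((1-z)\ln^k(1-z)\big).
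\tag{3.17}
$$

The two-loop amplitude enters only the coefficient of $\delta(1-z)$. All the other displayed terms hold at full color and for unequal masses.

At the next order, the plus distributions are those of

$$
\Sigma_0\Delta^{(3)}_{b\bar b}+\Sigma_1\Delta^{(2)}_{b\bar b}+\Sigma_2\Delta^{(1)}_{b\bar b},
\tag{3.18}
$$

with the plus distributions of $\Delta^{(3)}$ taken from Ref. [21]. They are known to the same accuracy in color as $\Sigma_2$.

## IV. Results and conclusions

Our main result is Eq. (3.11). At every order of planar QCD, it expresses the amplitude for a neutral Higgs pair of opposite CP parity through the amplitude for equal CP parity at the same masses.

Equations (3.13) and (3.14) then give the two-loop $b\bar b\to A^0H^0$ amplitude at leading color, together with its complete $n_f$ term. No further loop calculation is needed. Adding Eq. (3.17) to the NLO cross section of Ref. [3], expressed through the $\overline{\rm MS}$ Yukawa coupling, raises the prediction by one order in $\alpha_s$ near partonic threshold. It includes the interference with $Z$ exchange and the leading terms of the $bg$ channel. With $R^-$ in place of $R^+$, the same formula adds the next-to-leading power terms to the soft-virtual result of Ref. [6] and applies to $A^0A^0$.

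The result falls short of a complete NNLO calculation in the following ways.

1. The finite function $r_3^+$ is missing. Its color factor is $-2/9$, compared with $16/9$ and $10/3$ for the two terms obtained, but we have no bound on the function itself.
2. Singlet diagrams and top-quark loops are omitted, and the SUSY-QCD corrections remain at NLO.
3. The NNLO real-emission terms that vanish as $z\to1$ are not included.
4. For $A^0h^0$ and $H^0h^0$ with widely different masses, neither two-loop amplitude is available. At leading color, Eq. (3.11) reduces these two calculations to one.

We have not evaluated Eq. (3.14) numerically, and we make no claim about the size of the correction.

## Appendix A: Couplings

We follow the conventions of Ref. [3]. The $H_ib\bar b$ vertex is $i(y_iP_L+y_i^*P_R)$, with

$$
(y_1,y_2,y_3)=\frac{g\,m_b}{2m_W\cos\beta}\,(-\cos\alpha,\ \sin\alpha,\ -i\sin\beta).
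$$

Hence $w=g^2m_b^2\sin\beta\cos\alpha/(4m_W^2\cos^2\beta)$. The $Z$-exchange terms are

$$
Z_{L,R}=\delta_{i3}\,\frac{g^2Z_j^H\,C_{bL,bR}}{\cos^2\theta_W\,(s-m_Z^2)},
$$

where $Z_1^H=-\sin(\beta-\alpha)$, $Z_2^H=\cos(\beta-\alpha)$, $Z_3^H=0$, $C_{bR}=\frac13\sin^2\theta_W$ and $C_{bL}=C_{bR}-\frac12$.

## Appendix B: The one-loop function

Let $q=p_a-p_1$, and define

$$
D_0=k^2,\quad D_1=(k+p_a)^2,\quad D_2=(k+q)^2,\quad D_3=(k-p_b)^2 .
$$

We use the measure $d^dk/(i\pi^{d/2})$ with $\overline{\rm MS}$ normalization. Let $D$ be the scalar box, and let $C$, $C_j$, $C_s$, $C_i$ be the triangles obtained by deleting $D_0$, $D_1$, $D_2$, $D_3$, respectively. The bubble is $B_x=1/\epsilon+2-L_x$, with $L_x=\ln(-x/\mu_r^2)$. Contributions to $f$ are quoted in Feynman gauge and in units of $aC_F$.

The self-energy gives $(1-B_t)/t$. The identity $\gamma^\mu\not{l}\not{l}'\gamma_\mu=4l\cdot l'-2\epsilon\not{l}\not{l}'$ gives $(2B_t-2-2m_k^2C_k)/t$ for the vertex of $H_k$, with $k=i,j$.

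In the box, the $O(\epsilon)$ part of the numerator multiplies a finite integral. The Dirac equation reduces the rest to

$$
-2\,\bar v(p_b)\big[(D_2-u)\not{k}+(s+D_0-D_1-D_3)\not{q}\big]u(p_a).
\tag{B1}
$$

The term $D_2\not{k}$ integrates to a combination of $\not{p}_a$ and $\not{p}_b$, and drops out. In the term $u\not{k}$ we project onto $\not{q}$:

$$
\not{k}\to\not{q}\;\frac{st+(t-u)D_0-(t-m_j^2)D_1-sD_2-(t-m_i^2)D_3}{2G}.
\tag{B2}
$$

The box therefore contributes

$$
-2(sD+C-C_i-C_j)+\frac uG\big[W+(t-u)C\big],
\tag{B3}
$$

where $W=stD-sC_s-(t-m_i^2)C_i-(t-m_j^2)C_j$. With the scalar integrals of Ref. [22], this combination is finite:

$$
W=(L_{m_i^2}-L_s)(L_{m_j^2}-L_s)-(L_s-L_t)^2-2\sum_{k=i,j}{\rm Li}_2\Big(1-\frac{m_k^2}{t}\Big).
\tag{B4}
$$

The triangles $C_i$ and $C_j$ cancel in the sum of diagrams. We add the Yukawa counterterm $-6/(\epsilon t)$ and subtract $1/t$ times the one-loop form factor, $-2sC_s-3B_s-2$. All poles cancel, and $R=1/t+aR_1+\dots$ with

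$$
R_1=C_F\left\{\frac{11-3L_t-3L_s-2W}{t}-2C+\frac uG\big[W+(t-u)C\big]\right\},
\tag{B5}
$$

$$
C=\int_0^1\frac{d\beta_1d\beta_2d\beta_3\;\delta(1-\beta_1-\beta_2-\beta_3)}{s\beta_1\beta_3+m_i^2\beta_1\beta_2+m_j^2\beta_2\beta_3}.
$$

For physical kinematics $L_s$ and $L_{m_k^2}$ have imaginary part $-\pi$, and the dilogarithms are to be read as

$$
{\rm Li}_2\Big(1-\frac{m_k^2}{t}\Big)=\frac{\pi^2}{6}-{\rm Li}_2\Big(\frac{m_k^2}{t}\Big)-(L_{m_k^2}-L_t)\ln\Big(1-\frac{m_k^2}{t}\Big).
$$

Equation (B5) displays both properties used in Sect. III D. First, $W$ is holomorphic off $t\ge0$, and the poles at $G=0$ are spurious because $W+(t-u)C$ is $2G$ times a regular tensor coefficient. For example, at $(s,t,u,m_i^2,m_j^2)=(-1,-2,-2,-1,-4)$ one has $G=0$ and

$$
W=-\ln^22-2{\rm Li}_2(\tfrac12)-2{\rm Li}_2(-1)=0 .
$$

Second, $u(t-u)/G\to2$ at large $t$. The two terms in $C$ that tend to constants cancel, leaving $R_1\simeq C_F\ln^2(-t)/t$, in agreement with Eq. (3.9).
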